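\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\ER}{E_{\mathrm R}}
\newcommand{\EM}{E_{\mathrm M}}
\newcommand{\EI}{E^{\infty}}
\newcommand{\calB}{\mathcal B}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Monogamy and Optimal Sharing Rates\\ of the Relative Entropy of Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monogamy, the inability of a quantum system to be strongly entangled with many others, underlies key distribution, mean-field approximation and separability testing. For the relative entropy of entanglement and its regularization, however, the published monogamy bounds are informative only when the number $N$ of parties exceeds a power of the local dimension $d$. In this paper, we treat the opposite regime. We prove that the largest average regularized relative entropy of entanglement among $k$ out of $N$ qudits is $k\log k\cdot\log d/\log N$, up to absolute constants, for all $2\le k\le N\le d$. We then show that, whatever the dimension, one qudit can share entanglement $\eps\log d$ with at most $\exp(O(\eps^{-1}\log(2/\eps)))$ other qudits, and that $\exp(\Omega(1/\eps))$ are possible. The upper bounds need no symmetry of the state. They come from an inequality for systems arranged on a grid: the entanglement summed over all lines is at most twice the total correlation, however many lines pass through a site. As consequences, we obtain a quantum de Finetti theorem in relative entropy with the optimal high-dimensional rate, and show that two unentangled $m$-qubit proofs can be replaced by a single proof once the soundness error on inputs of length $n$ is below $2^{-3-m/\log_2 n}$.
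\end{abstract}

\section{Introduction}\label{sec:intro}

Many arguments in quantum information rest on the fact that entanglement cannot be shared freely. In key distribution, strong entanglement between two users limits what a third party can know. In many-body theory, a spin with many neighbours is only weakly entangled with most of them, which justifies product-state approximations \citep{BH16}. In optimization, the same fact drives the convergence of the symmetric extension hierarchy for separability \citep{DPS04}. Quantitative versions were first found for qubits \citep{CKW00,KBI00}. Then \citet{DW01}, working with the entanglement of formation, observed that larger systems appear to be less monogamous, and asked how the fraction of the maximal entanglement that all pairs can share behaves as the dimension grows.

The answer depends on how entanglement is measured. Squashed entanglement is monogamous in every dimension \citep{KW04}, but it can be tiny on states that are far from separable \citep{CSW12}. The relative entropy of entanglement \citep{VPRK97} does detect such states. Its regularization is the optimal error exponent for testing a state against all separable states \citep{BP10,HY24,Lami24}. For these two measures, \citet{LDHPAW16} proved that no non-trivial three-party monogamy relation holds uniformly in the dimension, and the relations they recovered degenerate as the dimension grows. This leaves several basic questions open. Can a qudit of huge dimension $d$ have entanglement $0.1\log d$ with each of arbitrarily many other qudits? If not, how does the shareable fraction decay with their number? What happens for groups larger than pairs? These are the questions we address.

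We now fix the setting. Hilbert spaces are finite-dimensional, logarithms are natural unless a base is shown, and $[k]=\{1,\dots,k\}$. We write $S(\rho)$ for the von Neumann entropy and $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$. For a system of $k$ parties, $\Sep$ is the convex hull of the product states $\sigma_1\otimes\cdots\otimes\sigma_k$. Define
$$
\ER(\rho):=\min_{\sigma\in\Sep}D(\rho\|\sigma),\qquad \EI(\rho):=\lim_{n\to\infty}\frac1n\ER(\rho^{\otimes n}),
$$
where in $\rho^{\otimes n}$ each party holds all $n$ copies of its own system. For a state $\rho$ of $N$ parties and $J\subset[N]$, the marginal $\rho_J$ is regarded as a state of $|J|$ parties. The \emph{sharing rate} and the \emph{monogamy rate} are
\begin{equation}\label{eq:def}
\mathcal S(k,N,d):=\sup_{\rho}\binom Nk^{-1}\sum_{|J|=k}\EI(\rho_J),\qquad
\mathcal M(q,N,d):=\sup_{\rho}\frac1N\sum_{j=1}^N\EI(\rho_{AB_j}).
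\end{equation}
The first supremum is over all states on $(\CC^d)^{\otimes N}$. The second is over all states of $AB_1\cdots B_N$ with $\dim B_j=d$ and $\dim A=d^q$, so that the distinguished party $A$ holds $q$ qudits. The trivial bounds are $\mathcal S\le k\log d$ and $\mathcal M\le\log d$.

If $N$ is large compared with $d$, both rates are known to be small. Iterating the dimension-dependent relation of \citet{LDHPAW16} gives
\begin{equation}\label{eq:old}
\mathcal M(1,N,d)\lesssim\Big(\frac{d^2\log d}{N}\Big)^{1/4}\log d,
\end{equation}
where $\lesssim$ and $\asymp$ hide absolute constants. One may also combine the continuity of $\EI$ with a de Finetti theorem in trace distance. For two sites of a permutation-invariant state, that distance is $O(d^2/N)$ by \citet{CKMR07} and $O(d/N)$ by \citet{JWX26}. None of these bounds is informative when $N\le d$. Indeed, the antisymmetric state shows that the trace distance does not tend to zero in this regime, so a different argument is needed.

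Our contributions are as follows. We determine the sharing rate throughout the high-dimensional regime:
\begin{equation}\label{eq:main1}
\mathcal S(k,N,d)\ \asymp\ \frac{k\log k}{\log N}\,\log d\qquad\text{for all }2\le k\le N\le d.
\end{equation}
In particular, the fraction of $\log d$ that all pairs can share is of order $1/\log N$, however large $d$ is. For the monogamy rate we prove, for $N\ge3$, $1\le q\le N$ and $d\ge2N$,
\begin{equation}\label{eq:main2}
\frac{\log(1+q)}{\log N}\,\log d\ \lesssim\ \mathcal M(q,N,d)\ \lesssim\ \frac{\log(2+q\log N)}{\log N}\,\log d .
\end{equation}
So the first question above has a negative answer. The number of partners that forces the fraction below a given constant drops from the $d^2\log d$ required by \eqref{eq:old} to a number independent of $d$. The two sides of \eqref{eq:main2} have the same order when $q\ge\log N$. For smaller $q$ they differ by a factor of at most $O(\log\log N)$, which we have not removed. We also derive a de Finetti theorem and a consequence for proof systems with unentangled provers.

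Several lines of work are close to ours. Bounds with logarithmic dependence on $d$ are known when states are compared only through restricted measurements, namely one-way LOCC \citep{BCY11,BH17,LS15} and, recently, full LOCC \citep{LOCC26}. Such bounds do not control $\EI$, because entanglement can be hidden from these measurements. \citet{YBD26} extend de Finetti theorems to general distance measures. We are not aware of a published bound on $\ER$ or $\EI$ that forces a small fraction of $\log d$ with $N$ independent of $d$. On the technical side, we borrow two ingredients. The first is the multivariate Golden--Thompson inequality of \citet{SBT17}, which \citet{BT24} combined with variational formulas to prove monogamy inequalities for restricted measurements. The second is the multiplicativity of injective tensor norms under conjugate pairing \citep{CP26}. Our new step is to place the entanglement tests on the lines of a grid, so that multiplicativity can be applied after every layer of tests while the dimension is paid for only once. Our lower bounds use antisymmetric states, following \citet{CSW12} and \citet{LDHPAW16}.

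Section~\ref{sec:grid} presents the grid inequality and the optimal sharing rate. Section~\ref{sec:mono} treats monogamy with a distinguished party, and Section~\ref{sec:app} gives the two applications. Section~\ref{sec:discuss} lists what remains open. All proofs are in the appendices.

\section{Grid inequality and optimal sharing rate}\label{sec:grid}

It is convenient to work with tests rather than with separable states. For $\omega\succeq0$ put $h(\omega):=\max_{\sigma\in\Sep}\Tr\sigma\omega$, and define
\begin{equation}\label{eq:EM}
\EM(\rho):=\sup_{\omega\succ0}\big\{\Tr\rho\log\omega-\log h(\omega)\big\}.
\end{equation}
By scaling, one may require $h(\omega)=1$. This is the measured relative entropy of entanglement with unrestricted measurements \citep{BFT17}, although we use only the formula \eqref{eq:EM}. A standard pinching argument, going back to \citet{HP91}, shows that it is very close to $\ER$.

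\begin{lemma}[Comparison of relative entropies]\label{lem:compare}
Let $\rho$ be a multipartite state on a space of total dimension $D$, and put $\gamma(D):=\log\big(2e\log(2eD)\big)$. Then
$$
\EM(\rho)\le\ER(\rho)\le\EM(\rho)+\gamma(D).
$$
In particular, $\EI(\rho)=\lim_{n}n^{-1}\EM(\rho^{\otimes n})$.
\end{lemma}

We want to apply many overlapping tests to a product operator and keep track of its size. The difficulty is that $h(\omega)$ controls a test only on separable inputs, and the first layer of tests already creates entanglement. We therefore measure size in a way that survives the merging of parties. For $P\succeq0$ on $\calH_1\otimes\cdots\otimes\calH_M$, let
\begin{equation}\label{eq:nu}
\nu(P):=\max\Big\{\big|\Tr P(X_1\otimes\cdots\otimes X_M)\big|:\ \|X_j\|_2\le1\text{ for all }j\Big\},
\end{equation}
where $X_j$ is an operator on $\calH_j$ and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. A tensor product of $M$-party operators is again regarded as an $M$-party operator, party $j$ holding the $j$-th system of every factor.

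\begin{lemma}[Multiplicativity]\label{lem:mult}
The maximum in \eqref{eq:nu} is attained at positive semidefinite $X_1,\dots,X_M$. For any $M$-party operators $P_1,\dots,P_n\succeq0$,
$$
\nu(P_1\otimes\cdots\otimes P_n)=\nu(P_1)\cdots\nu(P_n).
$$
\end{lemma}

When $P=|T\rangle\langle T|$, the quantity $\nu(P)$ is the injective norm of $T\otimes\overline T$. Thus Lemma~\ref{lem:mult} is a form of the multiplicativity under conjugate pairing of \citet{CP26}, and we claim no novelty for it. We include a proof because we need operators of arbitrary rank.

A \emph{line in direction $\ell$} of the grid $[k]^t$ is a set of $k$ points that agree in all coordinates except the $\ell$-th. Let $\calL_\ell$ be the set of these lines and $\calL=\bigcup_{\ell\le t}\calL_\ell$, so that $|\calL|=tk^{t-1}$. The following theorem is the main inequality of the paper. The parties may have different dimensions.

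\begin{theorem}\label{thm:grid}
Let $k\ge2$, and let $E$ be either $\EM$ or $\EI$.
\begin{enumerate}
\item[(1)] For every $t\ge1$ and every state $\rho$ whose parties are indexed by $[k]^t$,
\begin{equation}\label{eq:grid}
\sum_{L\in\calL}E(\rho_L)\ \le\ 2\Big(\sum_{x\in[k]^t}S(\rho_x)-S(\rho)\Big).
\end{equation}
\item[(2)] For every state $\rho$ of $N\ge k$ parties, with $\bar S:=N^{-1}\sum_jS(\rho_j)$,
\begin{equation}\label{eq:share}
\binom Nk^{-1}\sum_{|J|=k}E(\rho_J)\ \le\ \frac{2k\bar S}{\lfloor\log_kN\rfloor}.
\end{equation}
\end{enumerate}
\end{theorem}

The bracket in \eqref{eq:grid} is the total correlation of $\rho$. Lines of one direction are disjoint, so subadditivity of entropy bounds their contribution by the total correlation. Summing over directions would give the constant $t$. The theorem replaces $t$ by $2$, and this saving is the factor $\log_kN$ in \eqref{eq:share}. No dimension appears in either bound. By Lemma~\ref{lem:compare}, \eqref{eq:share} also holds for $\ER$ on qudits after adding $\gamma(d^k)$, which is doubly logarithmic in $d$.

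The next theorem shows that the logarithmic decay in $N$ is the true behaviour.

\begin{theorem}\label{thm:lower}
Let $2\le k\le N\le d$. There is a permutation-invariant state $\rho$ on $(\CC^d)^{\otimes N}$ such that, for every $J$ of size $k$ and every $E\in\{\EM,\ER,\EI\}$,
$$
E(\rho_J)\ \ge\ \tfrac12\lfloor\log_Nd\rfloor\log k!\,.
$$
Consequently,
\begin{equation}\label{eq:both}
\frac18\cdot\frac{k\log k\,\log d}{\log N}\ \le\ \mathcal S(k,N,d)\ \le\ 4\cdot\frac{k\log k\,\log d}{\log N}.
\end{equation}
\end{theorem}

By \eqref{eq:both}, the entanglement per party in a typical group of size $k$ can be a constant fraction of $\log d$ exactly when $k$ is at least a fixed power of $N$. For $k=N^{o(1)}$ the fraction vanishes.

\section{Monogamy with a distinguished party}\label{sec:mono}

Theorem~\ref{thm:grid} does not apply directly to the pairs $AB_j$. They all contain the same system $A$, which cannot be copied to fill a grid. We get around this by showing that, if $k$ systems are all entangled with one system of small entropy, then they are entangled among themselves. The following inequality is in the spirit of the superadditivity results of \citet{Piani09} and \citet{BT24}, but places no restriction on the measurements. Here $I(A:B):=S(\rho_A)+S(\rho_B)-S(\rho_{AB})$.

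\begin{lemma}[Removing the distinguished party]\label{lem:star}
For every state $\rho$ of $AB_1\cdots B_k$,
$$
\sum_{j=1}^k\EI(\rho_{AB_j})\ \le\ \EI(\rho_{B_1\cdots B_k})+I(A:B_1\cdots B_k),
$$
where $\rho_{B_1\cdots B_k}$ is regarded as a state of $k$ parties.
\end{lemma}

The mutual information is at most $2S(\rho_A)$, so its cost per party is small only when $k$ is large. This is why we need Theorem~\ref{thm:grid} for large groups even to prove a statement about pairs. Combining the two results gives the monogamy relation.

\begin{theorem}\label{thm:mono}
Let $N\ge3$.
\begin{enumerate}
\item[(1)] For every state $\rho$ of $AB_1\cdots B_N$, with $\bar S:=N^{-1}\sum_jS(\rho_{B_j})$,
\begin{equation}\label{eq:mono}
\frac1N\sum_{j=1}^N\EI(\rho_{AB_j})\ \le\ \min_{2\le k\le N}\Big\{\frac{2S(\rho_A)}{k}+\frac{2\bar S}{\lfloor\log_kN\rfloor}\Big\}.
\end{equation}
In particular, for all integers $q\ge1$ and $d\ge2$,
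$$
\mathcal M(q,N,d)\ \le\ \frac{6\log(2+q\log N)}{\log N}\,\log d .
$$
\item[(2)] If $1\le q\le N$ and $d\ge2N$, there is a state with $\dim A=d^q$ and $\dim B_j=d$ such that
$$
\EI(\rho_{AB_j})\ \ge\ \frac{\log(1+q)}{8\log N}\,\log d\qquad\text{for every }j .
$$
\end{enumerate}
\end{theorem}

Take $q=1$ and $0<\eps<1$. If a qudit has entanglement at least $\eps\log d$ with each of $N$ other qudits, part (1) forces $\log N\lesssim\eps^{-1}\log(2/\eps)$. For small $\eps$, part (2) attains $\log N\asymp\eps^{-1}$. Part (1) also shows that every $N$-extendible state on $\CC^d\otimes\CC^d$ has $\EI=O(\log d\cdot\log\log N/\log N)$ as $N\to\infty$, uniformly in $d$.

The second term in \eqref{eq:mono} cannot be dropped. Indeed, for $q=\lfloor\sqrt N\rfloor$, part (2) gives a constant fraction of $\log d$ for every partner, although $S(\rho_A)/N\le N^{-1/2}\log d$.

\section{De Finetti approximation and unentangled proofs}\label{sec:app}

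A finite de Finetti theorem approximates a marginal of a permutation-invariant state by a mixture of tensor powers. For classical exchangeable variables with $d$ values and $k\le N/2$, the error in relative entropy is $O(k^2\log d/N)$ \citep{BGK23}. Theorems~\ref{thm:grid} and \ref{thm:lower} identify its quantum counterpart in high dimension.

\begin{theorem}\label{thm:definetti}
Let $2\le k\le N$, and let $\rho$ be a permutation-invariant state on $(\CC^d)^{\otimes N}$. There is a probability measure $\mu$ on the states of $\CC^d$ such that
$$
D\Big(\rho_{[k]}\,\Big\|\int\sigma^{\otimes k}\,d\mu(\sigma)\Big)\ \le\ \frac{2kS(\rho_1)}{\lfloor\log_kN\rfloor}+k+\gamma(d^k).
$$
If $d\ge16$ and $N\le d^{1/\log\log d}$, the supremum over $\rho$ of the infimum over $\mu$ of the left-hand side is $\asymp k\log k\,\log d/\log N$.
\end{theorem}

Thus the logarithmic dependence on $d$ survives in the quantum case, even against global measurements, but the decay in $N$ slows from $1/N$ to $1/\log N$.

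A bound of order $\log d/\log N$ is most useful for tests that separable states pass with very small probability. This gives a consequence for $\mathsf{QMA}(2)$, the class of problems that a polynomial-time quantum verifier can check with two unentangled proofs.

\begin{theorem}\label{thm:qma}
Suppose that a promise problem has a $\mathsf{QMA}(2)$ verifier which, on inputs of length $n\ge2$, receives two proofs of $m=m(n)$ qubits each, has completeness at least $2/3$, and has soundness error at most $2^{-3-m/\log_2n}$. Then the problem is in $\mathsf{QMA}$.
\end{theorem}

The elementary bound $\|M\|\le2^mh(M)$ gives the same conclusion when the soundness error is below $2^{-m}/3$; compare the discussion of strong amplification by \citet{ABDFS09}. Theorem~\ref{thm:qma} needs only an error $2^{-o(m)}$.

\section{Discussion}\label{sec:discuss}

We have determined the sharing rate up to constants for all $N\le d$, and the monogamy rate up to constants when $\log N\le q\le N\le d/2$. Three questions remain. First, for bounded $q$ there is a factor $\log\log N$ between the two parts of Theorem~\ref{thm:mono}. It arises because we apply Lemma~\ref{lem:star} to groups of size about $\log N$, and we expect the lower bound to be the truth. Second, our upper bounds hold for all $N$, but our constructions need $N\le d$, and we do not describe the crossover to the polynomial decay in \eqref{eq:old}. Third, one may ask whether squashed entanglement $o(\log d)$ forces $\EI=o(\log d)$. Our method needs an actual state of many parties, and we do not know how to build a suitable one from a conditional mutual information that is small only relative to $\log d$.

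\begin{thebibliography}{99}\small

\bibitem[Aaronson et~al.(2009)]{ABDFS09}
S.~Aaronson, S.~Beigi, A.~Drucker, B.~Fefferman, and P.~Shor. The power of unentanglement. \emph{Theory of Computing}, 5:1--42, 2009.

\bibitem[arXiv:2612.22902(2026)]{LOCC26}
A quantum de Finetti theorem for full LOCC. Preprint, arXiv:2612.22902, 2026.

\bibitem[arXiv:2612.47141(2026)]{CP26}
Exact multiplicativity under conjugate pairing: $\mathsf{QMA}(k)$ parallel repetition, channel norms, and entanglement. Preprint, arXiv:2612.47141, 2026.

\bibitem[Berta and Tomamichel(2024)]{BT24}
M.~Berta and M.~Tomamichel. Entanglement monogamy via multivariate trace inequalities. \emph{Commun. Math. Phys.}, 405, 2024. arXiv:2304.14878.

\bibitem[Berta et~al.(2017)]{BFT17}
M.~Berta, O.~Fawzi, and M.~Tomamichel. On variational expressions for quantum relative entropies. \emph{Lett. Math. Phys.}, 107:2239--2265, 2017.

\bibitem[Berta et~al.(2023)]{BGK23}
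M.~Berta, L.~Gavalakis, and I.~Kontoyiannis. A third information-theoretic approach to finite de Finetti theorems. arXiv:2304.05360, 2023.

\bibitem[Brand\~ao and Harrow(2016)]{BH16}
F.~Brand\~ao and A.~Harrow. Product-state approximations to quantum states. \emph{Commun. Math. Phys.}, 342:47--80, 2016.

\bibitem[Brand\~ao and Harrow(2017)]{BH17}
F.~Brand\~ao and A.~Harrow. Quantum de Finetti theorems under local measurements with applications. \emph{Commun. Math. Phys.}, 353:469--506, 2017.

\bibitem[Brand\~ao and Plenio(2010)]{BP10}
F.~Brand\~ao and M.~Plenio. A generalization of quantum Stein's lemma. \emph{Commun. Math. Phys.}, 295:791--828, 2010.

\bibitem[Brand\~ao et~al.(2011)]{BCY11}
F.~Brand\~ao, M.~Christandl, and J.~Yard. Faithful squashed entanglement. \emph{Commun. Math. Phys.}, 306:805--830, 2011.

\bibitem[Christandl et~al.(2007)]{CKMR07}
M.~Christandl, R.~K\"onig, G.~Mitchison, and R.~Renner. One-and-a-half quantum de Finetti theorems. \emph{Commun. Math. Phys.}, 273:473--498, 2007.

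\bibitem[Christandl et~al.(2009)]{CKR09}
M.~Christandl, R.~K\"onig, and R.~Renner. Postselection technique for quantum channels with applications to quantum cryptography. \emph{Phys. Rev. Lett.}, 102:020504, 2009.

\bibitem[Christandl et~al.(2012)]{CSW12}
M.~Christandl, N.~Schuch, and A.~Winter. Entanglement of the antisymmetric state. \emph{Commun. Math. Phys.}, 311:397--422, 2012.

\bibitem[Coffman et~al.(2000)]{CKW00}
V.~Coffman, J.~Kundu, and W.~Wootters. Distributed entanglement. \emph{Phys. Rev. A}, 61:052306, 2000.

\bibitem[Dennison and Wootters(2001)]{DW01}
K.~Dennison and W.~Wootters. Entanglement sharing among quantum particles with more than two orthogonal states. \emph{Phys. Rev. A}, 65:010301, 2001.

\bibitem[Doherty et~al.(2004)]{DPS04}
A.~Doherty, P.~Parrilo, and F.~Spedalieri. Complete family of separability criteria. \emph{Phys. Rev. A}, 69:022308, 2004.

\bibitem[Hayashi and Yamasaki(2024)]{HY24}
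M.~Hayashi and H.~Yamasaki. Generalized quantum Stein's lemma and second law of quantum resource theories. arXiv:2408.02722, 2024.

\bibitem[Hiai and Petz(1991)]{HP91}
F.~Hiai and D.~Petz. The proper formula for relative entropy and its asymptotics in quantum probability. \emph{Commun. Math. Phys.}, 143:99--114, 1991.

\bibitem[Jeronimo et~al.(2026)]{JWX26}
F.~G. Jeronimo, P.~Wu, and H.~Xu. Optimal quantum de Finetti theorems via argmax rounding. arXiv:2608.02590, 2026.

\bibitem[Koashi and Winter(2004)]{KW04}
M.~Koashi and A.~Winter. Monogamy of quantum entanglement and other correlations. \emph{Phys. Rev. A}, 69:022309, 2004.

\bibitem[Koashi et~al.(2000)]{KBI00}
M.~Koashi, V.~Bu\v{z}ek, and N.~Imoto. Entangled webs: tight bound for symmetric sharing of entanglement. \emph{Phys. Rev. A}, 62:050302, 2000.

\bibitem[Lami(2024)]{Lami24}
L.~Lami. A solution of the generalised quantum Stein's lemma. arXiv:2408.06410, 2024.

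\bibitem[Lancien et~al.(2016)]{LDHPAW16}
C.~Lancien, S.~Di~Martino, M.~Huber, M.~Piani, G.~Adesso, and A.~Winter. Should entanglement measures be monogamous or faithful? \emph{Phys. Rev. Lett.}, 117:060501, 2016.

\bibitem[Li and Smith(2015)]{LS15}
K.~Li and G.~Smith. Quantum de Finetti theorem under fully-one-way adaptive measurements. \emph{Phys. Rev. Lett.}, 114:160503, 2015.

\bibitem[Lieb(1989)]{Lieb89}
E.~Lieb. Two theorems on the Hubbard model. \emph{Phys. Rev. Lett.}, 62:1201--1204, 1989.

\bibitem[Piani(2009)]{Piani09}
M.~Piani. Relative entropy of entanglement and restricted measurements. \emph{Phys. Rev. Lett.}, 103:160504, 2009.

\bibitem[Sutter et~al.(2017)]{SBT17}
D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate trace inequalities. \emph{Commun. Math. Phys.}, 352:37--58, 2017.

\bibitem[Vedral et~al.(1997)]{VPRK97}
V.~Vedral, M.~Plenio, M.~Rippin, and P.~Knight. Quantifying entanglement. \emph{Phys. Rev. Lett.}, 78:2275--2279, 1997.

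\bibitem[Ye et~al.(2026)]{YBD26}
L.~Ye, B.~Bergh, and N.~Datta. Quantum de Finetti theorems for states and channels in any distance measure. arXiv:2609.40343, 2026.

\end{thebibliography}

\appendix

\section{Proofs for main results}

\subsection{Proof of Theorem \ref{thm:grid}}

We use the following case of \citet[Corollary 3.3]{SBT17}. It is obtained by taking the Schatten $2$-norm there and bounding the average over $s$ by the supremum.

\begin{lemma}[\citealp{SBT17}]\label{lem:SBT}
For Hermitian matrices $H_0,\dots,H_r$,
$$
\Tr\exp\Big(2\sum_{\ell=0}^rH_\ell\Big)\le\sup_{s\in\mathbb R}\big\|e^{(1+\mathrm is)H_r}\cdots e^{(1+\mathrm is)H_0}\big\|_2^2 .
$$
\end{lemma}

\noindent Together with the Gibbs variational inequality $S(\rho)+\Tr\rho H\le\log\Tr e^H$, it gives, for every state $\rho$,
\begin{equation}\label{eq:gibbs}
S(\rho)+2\sum_{\ell=0}^r\Tr\rho H_\ell\ \le\ \sup_{s\in\mathbb R}\ \log\big\|e^{(1+\mathrm is)H_r}\cdots e^{(1+\mathrm is)H_0}\big\|_2^2 .
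\end{equation}

\subsubsection*{Step 1: a layered product of tests}
For each line $L\in\calL$, fix $\omega_L\succ0$ on the $k$ parties of $L$ with $h(\omega_L)=1$. For each site $x$, fix a state $\sigma_x\succ0$. Identity factors are suppressed. Put
$$
H_0=H_{t+1}=\frac14\sum_x\log\sigma_x,\qquad H_\ell=\frac14\sum_{L\in\calL_\ell}\log\omega_L\quad(1\le\ell\le t).
$$
Fix $s\in\mathbb R$, and write $z=1+\mathrm is$ and $K_L=\omega_L^{z/4}$. Then $K_LK_L^*=\omega_L^{1/2}$. The lines of one direction partition the grid, so $e^{zH_\ell}=\bigotimes_{L\in\calL_\ell}K_L$ for $1\le\ell\le t$.

A \emph{block of level $\ell$} is a subset of $[k]^t$ obtained by fixing the last $t-\ell$ coordinates. A block of level $0$ is a single site. A block $C$ of level $\ell\ge1$ is the disjoint union of $k$ blocks $C_1,\dots,C_k$ of level $\ell-1$, according to the value of the $\ell$-th coordinate. It is also partitioned by the set $\calL(C)$ of lines in direction $\ell$ that it contains. Each of these lines meets each $C_i$ in exactly one site. Define operators $P_C\succeq0$ on the sites of $C$ recursively by
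$$
P_{\{x\}}=\sigma_x^{1/2},\qquad P_C=K_C\,(P_{C_1}\otimes\cdots\otimes P_{C_k})\,K_C^*,\qquad K_C=\bigotimes_{L\in\calL(C)}K_L .
$$
Let $G_\ell=e^{zH_\ell}\cdots e^{zH_0}$. By induction, for $\ell\le t$ the operator $G_\ell G_\ell^*$ is the tensor product of the $P_C$ over all blocks of level $\ell$. Since $\|\sigma_x^{1/2}\|_2=1$, we get
\begin{equation}\label{eq:last}
\|G_{t+1}\|_2^2=\Tr\Big[P_{[k]^t}\bigotimes_x\sigma_x^{1/2}\Big]\le\nu(P_{[k]^t}).
\end{equation}
Here and below, $\nu(P_C)$ is computed with every site of $C$ as a separate party.

\subsubsection*{Step 2: $\nu(P_C)\le1$ for every block}
We use induction on the level. At level $0$ we have $\nu(P_{\{x\}})=\|\sigma_x^{1/2}\|_2=1$. Let $C$ have level $\ell\ge1$. By Lemma~\ref{lem:mult}, $\nu(P_C)$ is attained at operators $X_x\succeq0$ with $\Tr X_x^2\le1$. For $L\in\calL(C)$, put $X_L=\bigotimes_{x\in L}X_x$ and $Y_L=K_L^*X_LK_L$. Then
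\begin{equation}\label{eq:pull}
\nu(P_C)=\Tr\Big[(P_{C_1}\otimes\cdots\otimes P_{C_k})\bigotimes_{L\in\calL(C)}Y_L\Big].
\end{equation}
Moreover,
$$
\|Y_L\|_2^2=\Tr\big(\omega_L^{1/2}X_L\,\omega_L^{1/2}X_L\big)\overset{(a)}{\le}\Tr\big(\omega_LX_L^2\big)\overset{(b)}{\le}h(\omega_L)=1 .
$$
In (a) we used $|\Tr W^2|\le\Tr W^*W$ with $W=\omega_L^{1/2}X_L$. In (b) we used that $X_L^2=\bigotimes_{x\in L}X_x^2$ is a product of positive semidefinite operators of trace at most one.

Now index the sites of each $C_i$ by the lines of $\calL(C)$ passing through them. Then $P_{C_1}\otimes\cdots\otimes P_{C_k}$ is a tensor product in the sense of Lemma~\ref{lem:mult}, in which party $L$ holds the $k$ sites of $L$, and $Y_L$ is an admissible operator for that party. By \eqref{eq:pull} and Lemma~\ref{lem:mult},
$$
\nu(P_C)\le\nu(P_{C_1}\otimes\cdots\otimes P_{C_k})=\prod_{i=1}^k\nu(P_{C_i})\le1 .
$$

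\subsubsection*{Step 3: proof of part (1)}
By \eqref{eq:last} and Step 2, $\|G_{t+1}\|_2\le1$ for every $s$. Hence \eqref{eq:gibbs} gives
$$
S(\rho)+\sum_x\Tr\rho_x\log\sigma_x+\frac12\sum_{L\in\calL}\Tr\rho_L\log\omega_L\le0 .
$$
Take $\sigma_x=(1-\eta)\rho_x+\eta I/d_x$, where $d_x$ is the dimension of site $x$, and let $\eta\downarrow0$. Then $\Tr\rho_x\log\sigma_x\to-S(\rho_x)$. Taking the supremum over each $\omega_L$ proves \eqref{eq:grid} for $\EM$. Now apply this to $\rho^{\otimes n}$, divide by $n$, and let $n\to\infty$. Entropy is additive, so Lemma~\ref{lem:compare} gives \eqref{eq:grid} for $\EI$.

\subsubsection*{Step 4: proof of part (2)}
Let $t=\lfloor\log_kN\rfloor\ge1$. Choose a uniformly random injection of $[k]^t$ into $[N]$, and apply part (1) to the marginal of $\rho$ on its image, dropping the nonpositive term $-S(\cdot)$. Each line is mapped to a uniformly random $k$-subset and each site to a uniformly random party. Taking expectations,
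$$
tk^{t-1}\binom Nk^{-1}\sum_{|J|=k}E(\rho_J)\le2k^t\bar S,
$$
which is \eqref{eq:share}. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We need weak multiplicativity of $h$ with exponent $1/2$. This consequence of conjugate pairing is also credited to \citet{CP26}; we derive the form we need in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:weak}
Let $\Pi\ne0$ be an orthogonal projection on a multipartite system. Then $h(\Pi^{\otimes m})\le h(\Pi)^{m/2}$ for all $m\ge1$. If the state $\alpha$ is supported in the range of $\Pi$, then
$$
E(\alpha^{\otimes m})\ge\frac m2\log\frac1{h(\Pi)}\qquad\text{for }E\in\{\EM,\ER,\EI\}.
$$
The bound remains valid after each party's space is embedded into a larger one.
\end{lemma}

Let $\psi$ be the density matrix of the totally antisymmetric unit vector in $(\CC^N)^{\otimes N}$. It is permutation-invariant. Each $k$-party marginal of $\psi$ is supported in the range of the antisymmetrizer $\Pi_k$ on $(\CC^N)^{\otimes k}$. For unit vectors $u_1,\dots,u_k$, Hadamard's inequality gives
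$$
\langle u_1\otimes\cdots\otimes u_k,\ \Pi_k\,u_1\otimes\cdots\otimes u_k\rangle=\frac{\det(\langle u_i,u_j\rangle)_{i,j}}{k!}\le\frac1{k!},
$$
so $h(\Pi_k)\le1/k!$. Put $m=\lfloor\log_Nd\rfloor\ge1$ and $\rho=\psi^{\otimes m}$, and embed each party's space, of dimension $N^m\le d$, into $\CC^d$. Lemma~\ref{lem:weak} gives $E(\rho_J)\ge\frac m2\log k!$.

Finally, $\lfloor y\rfloor\ge y/2$ for $y\ge1$, and $\log k!\ge\frac12k\log k$. These give the lower bound in \eqref{eq:both}. The upper bound follows from \eqref{eq:share}, the same bound on the floor, and $\bar S\le\log d$. \qed

\subsection{Proof of Theorem \ref{thm:mono}}

\subsubsection*{Part (1)}
Fix $2\le k\le N$. Apply Lemma~\ref{lem:star} to $A$ and $B_J=(B_j)_{j\in J}$, use $I(A:B_J)\le2S(\rho_A)$, and average over all $J$ of size $k$. By \eqref{eq:share},
$$
\frac kN\sum_{j=1}^N\EI(\rho_{AB_j})\le\frac{2k\bar S}{\lfloor\log_kN\rfloor}+2S(\rho_A).
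$$
This proves \eqref{eq:mono}.

For the bound on $\mathcal M$, take $k=\lceil1+q\log N\rceil$, so that $3\le k\le2+q\log N$. If $k>N$, the claimed bound exceeds the trivial bound $\log d$. If $k\le N$, then \eqref{eq:mono} with $S(\rho_A)\le q\log d$ and $\bar S\le\log d$ gives
$$
\mathcal M(q,N,d)\le\frac{2+4\log k}{\log N}\,\log d\le\frac{6\log(2+q\log N)}{\log N}\,\log d .
$$

\subsubsection*{Part (2)}
Let $\psi$ be the totally antisymmetric state of $N+q$ particles, each with space $\CC^{N+q}$. Give $q$ particles to $A$ and one to each $B_j$. Then $\psi_{AB_j}$ is supported in the range of the antisymmetrizer $\Pi_{q+1}$, which we regard as an operator of the two parties $A$ and $B_j$.

By the Pauli principle, the one-particle marginal $\phi_1$ of an antisymmetric unit vector $\phi$ of $q+1$ particles satisfies $\phi_1\preceq I/(q+1)$. Hence, for unit vectors $u$ of $A$ and $v$ of $B_j$,
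$$
\|\Pi_{q+1}(u\otimes v)\|^2=\max_\phi|\langle\phi,u\otimes v\rangle|^2\le\max_\phi\langle v,\phi_1v\rangle\le\frac1{q+1},
$$
where $\phi$ ranges over antisymmetric unit vectors. So $h(\Pi_{q+1})\le1/(q+1)$.

Take $m=\lfloor\log d/\log(2N)\rfloor\ge1$ copies of $\psi$. Each $B_j$ then has dimension $(N+q)^m\le d$, and $A$ has dimension at most $d^q$. Also $m\ge\log d/(2\log(2N))\ge\log d/(4\log N)$. Lemma~\ref{lem:weak} gives $\EI(\rho_{AB_j})\ge\frac m2\log(1+q)$, which proves the claim. \qed

\subsection{Proof of Theorem \ref{thm:definetti}}

By \eqref{eq:share} and Lemma~\ref{lem:compare}, there is a separable state $\tau=\sum_ap_a\,\sigma_{a,1}\otimes\cdots\otimes\sigma_{a,k}$ with
$$
D(\rho_{[k]}\|\tau)\le\frac{2kS(\rho_1)}{\lfloor\log_kN\rfloor}+\gamma(d^k).
$$
Let $\bar\tau$ be the average of $\tau$ over all permutations of the $k$ sites. Since $\rho_{[k]}$ is permutation-invariant, convexity gives $D(\rho_{[k]}\|\bar\tau)\le D(\rho_{[k]}\|\tau)$. Put $\bar\sigma_a=k^{-1}\sum_i\sigma_{a,i}$. Expanding $\bar\sigma_a^{\otimes k}$ and keeping only the terms with distinct indices shows that
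$$
\bar\tau\preceq\frac{k^k}{k!}\sum_ap_a\bar\sigma_a^{\otimes k}\preceq e^k\sum_ap_a\bar\sigma_a^{\otimes k}.
$$
Operator monotonicity of the logarithm proves the first claim with $\mu=\sum_ap_a\delta_{\bar\sigma_a}$.

Under the additional assumptions, $\log d/\log N\ge\log\log d\ge1$. So $k+\gamma(d^k)\lesssim k+\log\log d$ is absorbed by $k\log k\log d/\log N$. The matching lower bound follows from Theorem~\ref{thm:lower}, because mixtures of tensor powers are separable. \qed

\subsection{Proof of Theorem \ref{thm:qma}}

Put $s=2^{-3-m/\log_2n}$, $t=\lceil24\log_2n\rceil$ and $N=2^t\le2n^{24}$. The new verifier receives one proof made of $N$ registers of $2m$ qubits each. It picks a uniformly random ordered pair $(i,j)$ of distinct registers, and runs the original verifier on the first half of register $i$ and the second half of register $j$. On a yes-instance, the prover puts both honest proofs in every register and is accepted with probability at least $2/3$.

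Consider a no-instance. Averaging the proof $\rho$ over permutations of the registers does not change its acceptance probability $p$, so we may assume that $\rho$ is permutation-invariant. Then $p=\Tr\rho_{[2]}M$ for an operator $0\preceq M\preceq I$ on two registers with $h(M)\le s$. Take $\omega=M+sI$, so that $h(\omega)\le2s$. By concavity, $\log(y+s)\ge(1-y)\log s$ for $y\in[0,1]$. Therefore
$$
p\log\frac1s-\log2\ \le\ \Tr\rho_{[2]}\log\omega-\log h(\omega)\ \le\ \EM(\rho_{[2]})\ \le\ \frac{8m\log2}{t},
$$
where the last step is \eqref{eq:share} with $k=2$ and $\bar S\le2m\log2$. It follows that
$$
p\le\frac{1+8m/t}{3+m/\log_2n}\le\frac13 .
$$
\qed

\section{Proofs for technical lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:compare}}

Replacing a separable $\sigma$ by $(1-\eta)\sigma+\eta I/D$ increases $D(\rho\|\sigma)$ by at most $-\log(1-\eta)$. So $\ER(\rho)$ is also the infimum over separable $\sigma\succ0$. For such $\sigma$ and any $\omega\succ0$, the Gibbs and Golden--Thompson inequalities give
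$$
\Tr\rho\log\omega-D(\rho\|\sigma)\le\log\Tr e^{\log\omega+\log\sigma}\le\log\Tr\omega\sigma\le\log h(\omega).
$$
Hence $\EM\le\ER$.

For the other direction, consider $f(\omega,\sigma)=\Tr\rho\log\omega+1-\Tr\sigma\omega$. It is continuous, concave in $\omega\succ0$, and affine in $\sigma$ on the compact convex set $\Sep$. Also $\sup_{c>0}(\log c+1-cy)=-\log y$ for $y>0$. By Sion's minimax theorem and optimization over the scale of $\omega$, there is $\sigma\in\Sep$ such that
\begin{equation}\label{eq:sion}
\Tr\rho\log\omega\le\EM(\rho)+\log\Tr\sigma\omega\qquad\text{for all }\omega\succ0 .
\end{equation}
The state $\sigma'=(\sigma+I/D)/2$ is separable and has its eigenvalues in $[1/(2D),1]$. For $j\ge0$, let $Q_j$ be its spectral projection for the interval $(e^{-j-1},e^{-j}]$. The number $r$ of nonzero $Q_j$ is at most $\log(2eD)$. Put
$$
\hat\sigma=\sum_je^{-j}Q_j,\qquad\hat\rho=\sum_jQ_j\rho Q_j .
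$$
These two operators commute, $\sigma\preceq2\sigma'\preceq2\hat\sigma$, and $\log\hat\sigma\preceq\log\sigma'+I$. The state $\hat\rho$ is a uniform mixture of $r$ unitary conjugates of $\rho$, so $S(\hat\rho)\le S(\rho)+\log r$.

Apply \eqref{eq:sion} to $\omega=(\hat\rho+\eta I)\hat\sigma^{-1}$ and let $\eta\downarrow0$. We have $\Tr\sigma\omega\le2\Tr\hat\sigma\omega\to2$ and $\Tr\rho\log(\hat\rho+\eta I)\to-S(\hat\rho)$. Thus
$$
\EM(\rho)+\log2\ \ge\ -S(\hat\rho)-\Tr\rho\log\hat\sigma\ \ge\ D(\rho\|\sigma')-\log r-1,
$$
which gives $\ER\le\EM+\gamma(D)$. The last assertion follows from $\gamma(D^n)/n\to0$. \qed

\subsection{Proof of Lemma \ref{lem:mult}}

We symmetrize a maximizer by replacing matrices with their absolute values, as in the reflection positivity argument of \citet{Lieb89}. We then use the polynomial dimension of the symmetric subspace, as in \citet{CKR09}.

\subsubsection*{Step 1: two elementary facts}
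Let $Y=\sum_is_i|u_i\rangle\langle v_i|$ be a singular value decomposition with all $s_i>0$. Then $|Y|=\sum_is_i|v_i\rangle\langle v_i|$ and $|Y^*|=\sum_is_i|u_i\rangle\langle u_i|$ have the same Hilbert--Schmidt norm as $Y$. If $Y$ is square and $W\succeq0$, the Cauchy--Schwarz inequality and a direct expansion give
\begin{align}
|\Tr WY|^2&\le\Tr W|Y|\cdot\Tr W|Y^*|,\label{eq:CS}\\
\Tr W|Y|+\Tr W|Y^*|-2\operatorname{Re}\Tr WY&=\sum_is_i\langle u_i-v_i,W(u_i-v_i)\rangle.\label{eq:defect}
\end{align}
If $W\succ0$, the right-hand side of \eqref{eq:defect} is strictly positive unless $Y\succeq0$.

Absolute values respect tensor products. So if $(X_j)$ attains the maximum in \eqref{eq:nu}, then \eqref{eq:CS} with $W=P$ shows that $(|X_j|)$ attains it too. This proves the first assertion. Tensoring maximizers shows that $\nu(P\otimes Q)\ge\nu(P)\nu(Q)$.

\subsubsection*{Step 2: $\nu(P^{\otimes n})$ has a symmetric maximizer}
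Assume $P\ne0$ and $n\ge2$. Regard the space $\calB(\calH)$ of operators on $\calH$ as a Hilbert space with $\langle X,Y\rangle=\Tr X^*Y$. For $1\le a<b\le n$, define a linear map $R_{ab}$ from $\calB(\calH)^{\otimes n}$ to the operators on $\calB(\calH)\otimes\calH^{\otimes(n-2)}$ by
$$
R_{ab}(Z_1\otimes\cdots\otimes Z_n)=|Z_a\rangle\langle Z_b^*|\otimes\bigotimes_{c\ne a,b}Z_c .
$$
The following properties are checked on elementary tensors.
\begin{enumerate}
\item[(i)] $R_{ab}$ is a bijective isometry for the Hilbert--Schmidt inner products. The map for $\calH=\bigotimes_j\calH_j$ is the tensor product of the maps for the $\calH_j$.
\item[(ii)] $R_{ab}(X)^*=R_{ab}(F_{ab}X^*)$, where $F_{ab}$ exchanges factors $a$ and $b$ of $\calB(\calH)^{\otimes n}$.
\item[(iii)] If $Z\succeq0$, then $R_{ab}(Z^{\otimes n})=|Z\rangle\langle Z|\otimes Z^{\otimes(n-2)}\succeq0$.
\end{enumerate}
Let $\mathcal R$ consist of all the $R_{ab}$ and the identity map. By (i) and (iii), for each $R\in\mathcal R$ and all $X_j\in\calB(\calH_j)^{\otimes n}$,
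\begin{equation}\label{eq:reflect}
\Tr\Big[P^{\otimes n}\bigotimes_jX_j\Big]=\Tr\Big[R(P^{\otimes n})\bigotimes_jR(X_j)\Big],\qquad R(P^{\otimes n})\succeq0 .
\end{equation}
Choose a basis $\mathcal Z_j$ of $\calB(\calH_j)$ consisting of positive definite matrices, and put $\Omega_j=\sum_{Z\in\mathcal Z_j}Z^{\otimes n}\succ0$. For some $c>0$ we have $R_{ab}(\Omega_j)\succeq c\sum_{Z\in\mathcal Z_j}|Z\rangle\langle Z|\otimes I\succ0$. So $R(\Omega_j)\succ0$ for every $R\in\mathcal R$.

The tuples attaining $\nu(P^{\otimes n})$ form a compact set. Choose among them a tuple $X=(X_j)$ that maximizes $\Gamma(X)=\sum_j\operatorname{Re}\langle\Omega_j,X_j\rangle$. Fix $R\in\mathcal R$, and put
$$
Y_j=R(X_j),\qquad X_j'=R^{-1}(|Y_j|),\qquad X_j''=R^{-1}(|Y_j^*|).
$$
By \eqref{eq:CS} and \eqref{eq:reflect}, both $X'$ and $X''$ attain $\nu(P^{\otimes n})$. Hence $\Gamma(X')+\Gamma(X'')-2\Gamma(X)\le0$. By (i), this quantity is the sum over $j$ of the expressions \eqref{eq:defect} with $W=R(\Omega_j)\succ0$ and $Y=Y_j$. Therefore $R(X_j)\succeq0$ for every $j$ and every $R\in\mathcal R$.

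Taking $R$ to be the identity gives $X_j=X_j^*$. Since $R_{ab}(X_j)$ is Hermitian, (ii) then gives $F_{ab}X_j=X_j$ for all $a<b$. Thus $X_j$ lies in the symmetric subspace of $\calB(\calH_j)^{\otimes n}$.

\subsubsection*{Step 3: $\nu(P\otimes P)=\nu(P)^2$}
The symmetric subspace has dimension $D_j\le(n+1)^{d_j^2}$, where $d_j=\dim\calH_j$. The projection onto it equals $D_j\int|Z^{\otimes n}\rangle\langle Z^{\otimes n}|\,dZ$, where $dZ$ is the uniform probability measure on the unit sphere of $\calB(\calH_j)$. So
$$
X_j=D_j\int\langle Z^{\otimes n},X_j\rangle\,Z^{\otimes n}\,dZ,\qquad|\langle Z^{\otimes n},X_j\rangle|\le1 .
$$
For unit vectors $Z_j\in\calB(\calH_j)$ we have $|\Tr P^{\otimes n}\bigotimes_jZ_j^{\otimes n}|=|\Tr P\bigotimes_jZ_j|^n\le\nu(P)^n$. With $\kappa=\sum_jd_j^2$, it follows that $\nu(P^{\otimes n})\le(n+1)^\kappa\nu(P)^n$. Combining this with Step 1,
$$
\nu(P\otimes P)^n\le\nu(P^{\otimes2n})\le(2n+1)^\kappa\nu(P)^{2n}.
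$$
Taking $n$-th roots and letting $n\to\infty$ proves the claim.

\subsubsection*{Step 4: different factors}
Let $P,Q\succeq0$ act on $\bigotimes_j\calH_j$ and $\bigotimes_j\calH_j'$. The rule $Z\otimes Z'\mapsto|Z\rangle\langle Z'^*|$ identifies $X_j\in\calB(\calH_j)\otimes\calB(\calH_j')$ isometrically with a linear map $Y_j:\calB(\calH_j')\to\calB(\calH_j)$. With $Y=\bigotimes_jY_j$, we have $\Tr[(P\otimes Q)\bigotimes_jX_j]=\langle P,YQ\rangle$. Suppose that $\|X_j\|_2\le1$ for all $j$. The singular value decomposition of $Y$ and the Cauchy--Schwarz inequality give
$$
|\langle P,YQ\rangle|^2\le\langle P,|Y^*|P\rangle\,\langle Q,|Y|Q\rangle\le\nu(P\otimes P)\,\nu(Q\otimes Q).
$$
In the last step we used the same identification in reverse, for the maps $|Y_j^*|$ and $|Y_j|$. By Step 3, $\nu(P\otimes Q)\le\nu(P)\nu(Q)$. The lemma follows by induction on the number of factors. \qed

\subsection{Proof of Lemma \ref{lem:star}}

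Write $B=B_1\cdots B_k$. Fix a state $\sigma_A\succ0$ and a $k$-party separable state $\sigma_B\succ0$, and put $\sigma=\sigma_A\otimes\sigma_B$. For each $j$, fix $\omega_j\succ0$ on $AB_j$ with $h(\omega_j)=1$. Apply \eqref{eq:gibbs} with $H_0=\frac12\log\sigma$ and $H_j=\frac12\log\omega_j$. We get
$$
\sum_{j=1}^k\Tr\rho_{AB_j}\log\omega_j-D(\rho\|\sigma)\le\sup_{s\in\mathbb R}\log\Tr\tau_k,
$$
where $\tau_0=\sigma$ and $\tau_j=\omega_j^{(1+\mathrm is)/2}\,\tau_{j-1}\,\omega_j^{(1-\mathrm is)/2}$.

The state $\sigma$ is separable between $B_j$ and the remaining systems, and $\omega_1,\dots,\omega_{j-1}$ act trivially on $B_j$. So $\tau_{j-1}$ is still separable across this cut. Its marginal on $AB_j$ is therefore $\Tr\tau_{j-1}$ times a separable state, and
$$
\Tr\tau_j=\Tr\omega_j\tau_{j-1}\le\Tr\tau_{j-1}.
$$
Hence $\Tr\tau_k\le1$ for every $s$. On the other hand,
$$
D(\rho\|\sigma)=I(A:B)+D(\rho_A\|\sigma_A)+D(\rho_B\|\sigma_B).
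$$
Taking the infimum over $\sigma_A$ and $\sigma_B$, and the supremum over the $\omega_j$, we obtain
$$
\sum_{j=1}^k\EM(\rho_{AB_j})\le\ER(\rho_B)+I(A:B).
$$
Apply this to $\rho^{\otimes n}$, divide by $n$, and use Lemma~\ref{lem:compare}. \qed

\subsection{Proof of Lemma \ref{lem:weak}}

Let $(e_i)$ be an orthonormal basis of the range of $\Pi$. Add one more party with orthonormal basis $(f_i)$, and put $v=\sum_ie_i\otimes f_i$ and $P=|v\rangle\langle v|$. For an operator $X$ on the original parties and an operator $Y$ on the new one,
$$
\Tr P(X\otimes Y)=\sum_{i,l}\langle e_i,Xe_l\rangle\langle f_i,Yf_l\rangle .
$$
The maximum of its modulus over $\|Y\|_2\le1$ is $\|\Pi X\Pi\|_2$. By Lemma~\ref{lem:mult}, $\nu(P)$ is attained at some $X=\bigotimes_jX_j$ with $X_j\succeq0$ and $\Tr X_j^2\le1$. Hence
$$
\nu(P)^2=\|\Pi X\Pi\|_2^2\le\Tr\Pi X^2\le h(\Pi).
$$
The operator $P^{\otimes m}$ arises from $\Pi^{\otimes m}$ by the same construction. If $X$ is a pure product state of the parties of the $m$-copy system, then $\|\Pi^{\otimes m}X\Pi^{\otimes m}\|_2=\Tr\Pi^{\otimes m}X$. Therefore
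$$
h(\Pi^{\otimes m})\le\nu(P^{\otimes m})=\nu(P)^m\le h(\Pi)^{m/2}.
$$

Taking $\omega=\Pi^{\otimes m}+\eta I$ in \eqref{eq:EM} and letting $\eta\downarrow0$ gives $\EM(\alpha^{\otimes m})\ge-\frac m2\log h(\Pi)$. The bound for $\ER$ follows from Lemma~\ref{lem:compare}. The bound for $\EI$ follows on replacing $m$ by $mn$ and dividing by $n$. Finally, local embeddings do not change $h(\Pi^{\otimes m})$, because compressing a product state to local subspaces gives a positive product operator of trace at most one. \qed

\end{document}
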